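\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{conj}[dfn]{Conjecture}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\pr}{{\mathbb{P}}}
\newcommand{\st}{\mathrm{st}}
\def\QED{\hfill \rule{7pt}{7pt}}

\begin{document}

\title{Highly connected graphs without large $k$-connected bipartite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $k\geq 3$ there are arbitrarily large $(3k-4)$-connected graphs in which all $k$-connected bipartite subgraphs have bounded order.
Thus the classical bound $2k-1$, which guarantees a spanning bipartite subgraph of minimum degree or edge-connectivity $k$, fails for vertex-connectivity by a constant factor, even if one only asks for a large subgraph.
We also show that for large $k$ and $n\geq k^7$, a spanning $k$-connected bipartite subgraph of an $n$-vertex graph can only be forced by connectivity $2k+\Omega(\min\{k,\sqrt{k\log n}\})$.
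These are lower bounds for a conjecture of Thomassen, which itself remains open.
\end{abstract}

\section{Introduction}
\noindent
A recurring question about graph partitions is whether a theorem on minimum degree has a counterpart for connectivity.
This paper studies that question for the bipartite subgraph between the two parts.

By an observation usually credited to Erd\H{o}s, a maximum cut $V(G)=V_1\cup V_2$ of a graph with minimum degree at least $2k-1$ has the property that
\begin{equation}\label{equ:cut}
\mbox{the edges between $V_1$ and $V_2$ form a spanning subgraph of minimum degree at least $k$.}
\end{equation}
Thomassen \cite{T89} noted that the same holds for edge-connectivity, again with the bound $2k-1$.
For the complementary property that
\begin{equation}\label{equ:int}
\mbox{each of $G[V_1]$ and $G[V_2]$ has minimum degree at least $k$,}
\end{equation}
Stiebitz \cite{S96} showed that minimum degree $2k+1$ is enough, and the version for vertex-connectivity is a theorem of Thomassen \cite{T83} and Hajnal \cite{Haj}.
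K\"uhn and Osthus \cite{KO} combined \eqref{equ:int} with one half of \eqref{equ:cut}, both for minimum degree and for connectivity.
Their quadratic bounds were made linear by Ma and Wu \cite{MW} for minimum degree, and by Zhou, Yan and Gao \cite{ZYG} for connectivity.

The vertex-connectivity version of \eqref{equ:cut} is still missing.
For $n\geq 2k$, let $f(k,n)$ be the least integer $\ell$ such that every $\ell$-connected graph on $n$ vertices has a spanning $k$-connected bipartite subgraph.

\begin{conj}[Thomassen \cite{T89}]\label{Conj}
For every $k$, the function $f(k,n)$ is bounded in $n$.
\end{conj}

Delcourt and Ferber \cite{DF} proved that $f(k,n)=O(k^3\log n)$.
This was improved to $O(k^2\log n)$ by Yuster \cite{Y}, and to $O(k\log (n/k))$ by Gutin, Hao and Zhou \cite{GHZ}.
Christoph, Hunter and Sudakov \cite{CHS} showed that $f(k,n)=O(k)$ when $k=\omega(\log n)$.
In the other direction, we know of no earlier lower bound that exceeds $2k+O(1)$.
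One might therefore expect that passing to a bipartite subgraph costs a factor of two, just as it does for minimum degree and edge-connectivity.

Our main result shows that it can cost a factor of three, and that the obstruction is not limited to spanning subgraphs.

\begin{thm}\label{Thm:main}
For every $k\geq 3$ there is a constant $C=C(k)$ for which the following holds.
There are arbitrarily large $(3k-4)$-connected graphs of maximum degree at most $C$ in which every $k$-connected bipartite subgraph has at most $C$ vertices.
Moreover, $f(k,n)\geq 3k-3$ for all $n\geq C$.
\end{thm}

The constant $C$ is large in terms of $k$.
Our second result gives a gain over $2k$ already on polynomially many vertices, and this gain grows with $n$ until it is linear in $k$.

\begin{thm}\label{Thm:n}
There is an integer $k_0$ such that for all $k\geq k_0$ and $n\geq k^7$,
$$f(k,n)\geq 2k+\frac{1}{34}\min\left\{k,\sqrt{k\log_2 n}\right\}.$$
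\end{thm}

We neither prove nor disprove Conjecture~\ref{Conj}, and we do not improve the upper bounds above.
It seems natural to ask whether connectivity $3k-3$ always suffices for $k\geq 2$.
It does for $k=2$, where odd cycles show that it is also necessary.\footnote{A $3$-connected graph contains an even cycle. Take a $2$-connected bipartite subgraph $H$ with as many vertices as possible. A vertex outside $H$ has a fan of three paths to $H$. Two of them induce the same color on that vertex, so they can be added to $H$.}

The maximum cut argument repairs a weak cut by exchanging the two colors on one of its sides.
When a few vertices have many neighbors on both sides, this exchange can disconnect the inside of that side.
Our constructions exploit this.
We take a set $S$ of fewer than $k$ vertices and attach complete bipartite graphs to it.
Each of them has about $2k$ further connections, half of which are useless to it, and so $S$ dictates its coloring.
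We then join these bipartite graphs by edges that the dictated coloring makes monochromatic.
These edges count towards the connectivity of the graph, but no $k$-connected bipartite subgraph can use them.

Three ingredients are borrowed.
Providing one gadget for each coloring of a fixed set is in the spirit of the example of K\"uhn and Osthus \cite{KO} showing that \eqref{equ:cut} and \eqref{equ:int} cannot be required together.
The trees used for Theorem~\ref{Thm:main} are modeled on the unsatisfiable formula given by a complete decision tree.
For Theorem~\ref{Thm:n} we use the standard second moment identity for Hadamard matrices from discrepancy theory (see \cite{AS}).

For a graph $J$ and $U\subseteq V(J)$, we write $N_J(U)$ for the set of vertices outside $U$ that have a neighbor in $U$.
A {\it coloring} is a map to $\{-1,1\}$, and an edge is {\it bichromatic} if its ends have different colors.
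The standard inner product is denoted by $\langle\cdot,\cdot\rangle$.
The numerical constants in Theorem~\ref{Thm:n} are chosen for convenience.

\section{The proofs}
\noindent
We first derive both theorems from the existence of certain gadgets, stated as Theorem~\ref{Thm:barrier}, and then construct these gadgets.

\subsection{Reduction to Theorem~\ref{Thm:barrier}}
\noindent
Let $F$ be a graph with two disjoint independent sets $L$ and $R$, each of size $\ell$.
A subgraph $J$ of $F$ is {\it admissible} if it is bipartite and
$$|N_J(U)|\geq k \mbox{ ~ for every non-empty } U\subseteq V(J)\setminus (L\cup R).$$
We call $F$ an {\it $(\ell,k)$-barrier} if $F$ is $\ell$-connected and, for every admissible $J$, some set of fewer than $k$ vertices of $F$ meets all $L$--$R$ paths in $J$.

\begin{thm}\label{Thm:barrier}
\begin{itemize}
\item[(I).] For every $k\geq 3$ there is a $(3k-4,k)$-barrier.
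\item[(II).] For all sufficiently large $k$ and all integers $1\leq q\leq k/2$, there is an $(\ell,k)$-barrier on at most $50k^3\cdot 32^q$ vertices with $\ell\geq 2k+\frac15\sqrt{kq}-17\sqrt{k}$.
\end{itemize}
\end{thm}

The following lemma explains the name.

\begin{lem}\label{lem:cross}
Let $F$ be an $(\ell,k)$-barrier contained in a graph $G$, and let $V(G)\setminus V(F)=A\cup B$ be a partition.
Suppose that every edge of $G$ not in $F$ lies inside $A\cup L$ or inside $B\cup R$.
Then no $k$-connected bipartite subgraph of $G$ meets both $A$ and $B$.
\end{lem}

{\noindent \bf Proof.}
Suppose that $H$ is such a subgraph, and let $J=H\cap F$.
For a non-empty $U\subseteq V(J)\setminus (L\cup R)$, the set $N_J(U)=N_H(U)$ separates $U$ from $V(H)\cap A$ in $H$, and so it has size at least $k$.
Hence $J$ is admissible, and some $Z\subseteq V(F)$ with $|Z|<k$ meets all $L$--$R$ paths in $J$.
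Every path of $H$ from $A$ to $B$ contains an $L$--$R$ path of $J$.
Thus $H-Z$ is disconnected, a contradiction. \QED

\bigskip

{\noindent \bf Proof of Theorems~\ref{Thm:main} and \ref{Thm:n} (assuming Theorem~\ref{Thm:barrier}).}
Let $F$ be an $(\ell,k)$-barrier and let $n\geq |V(F)|+2$.
Add to $F$ one vertex adjacent to all of $R$, and $n-|V(F)|-1$ vertices adjacent to all of $L$.
The resulting graph is $\ell$-connected, and by Lemma~\ref{lem:cross} it has no spanning $k$-connected bipartite subgraph.
Therefore
\begin{equation}\label{equ:pad}
f(k,n)\geq \ell+1 \mbox{ ~ for all } n\geq |V(F)|+2.
\end{equation}

Next take any number of copies of $F$ in a row, and identify the set $R$ of each copy with the set $L$ of the next.
Consecutive copies share $\ell$ vertices, so the resulting graph is $\ell$-connected.
Its maximum degree is at most $2|V(F)|$.
Suppose that a $k$-connected bipartite subgraph meets the $i$-th and $j$-th copies, where $j\geq i+4$.
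Both copies are disjoint from the $(i+2)$-th one, and applying Lemma~\ref{lem:cross} to that copy gives a contradiction.
So every $k$-connected bipartite subgraph lies in at most four consecutive copies.
With Item (I) and \eqref{equ:pad}, this proves Theorem~\ref{Thm:main} for $C=4|V(F)|$.

For Theorem~\ref{Thm:n}, apply Item (II) with $q=\min\{\lfloor k/2\rfloor,\lfloor (\log_2 n)/10\rfloor\}$.
Since $n\geq k^7$ and $k$ is large, the barrier has at most $50k^3\sqrt{n}\leq n-2$ vertices.
Also $q\geq \frac1{11}\min\{k,\log_2 n\}$, which tends to infinity with $k$.
So for large $k$, \eqref{equ:pad} gives
$$f(k,n)\geq 2k+\frac1{10}\sqrt{kq}\geq 2k+\frac1{34}\min\left\{k,\sqrt{k\log_2 n}\right\}.$$
This proves Theorem~\ref{Thm:n}. \QED

\bigskip

For Item (II) we need one tool, a routine covering estimate.

\begin{lem}\label{lem:cover}
For integers $1\leq q\leq a$, there is a set $\Sigma\subseteq \{-1,1\}^a$ with $|\Sigma|\leq a\cdot 32^q$ such that every $x\in \{-1,1\}^a$ satisfies $\langle \sigma,x\rangle\geq \sqrt{aq/8}$ for some $\sigma\in \Sigma$.
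\end{lem}

{\noindent \bf Proof.}
Fix $x$ and choose $\sigma$ uniformly at random.
Take $q$ disjoint groups of $g=\lfloor a/q\rfloor\geq a/(2q)$ coordinates.
The contribution $X$ of one group to $\langle\sigma,x\rangle$ is symmetric, with $\E[X^2]=g$ and $\E[X^4]\leq 3g^2$.
The Paley--Zygmund inequality gives $\pr(X^2\geq g/4)\geq 3/16$, so $\pr(X\geq \sqrt{g}/2)\geq 3/32$.
The coordinates outside the groups contribute a non-negative amount with probability at least $1/2$.
As $q\sqrt{g}/2\geq \sqrt{aq/8}$, we obtain
$$\pr\left(\langle\sigma,x\rangle\geq \sqrt{aq/8}\right)\geq \frac12\left(\frac3{32}\right)^q\geq 32^{-q}.$$
If we choose $a\cdot 32^q$ vectors independently, then some $x$ is missed with probability at most $2^ae^{-a}<1$. \QED

\subsection{Proof of Theorem~\ref{Thm:barrier}}
\noindent
The two barriers share a common framework, which we describe first.

A {\it block} is a copy $B$ of $K_{\ell,\ell}$ with sides $P_B$ and $Q_B$.
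Given a coloring $\chi$, the {\it state} of a vertex $z$ of $B$ is
$$\st(z)=\chi(z) \mbox{ if } z\in P_B, \qquad \st(z)=-\chi(z) \mbox{ if } z\in Q_B.$$
An edge of $B$ is bichromatic exactly when its ends have the same state.
Blocks are attached to the rest of the graph in two ways.
\begin{itemize}
\item To {\it join} a vertex $v$ to $B$ with sign $\varepsilon$, we make $v$ adjacent to all of $Q_B$ if $\varepsilon=1$, and to all of $P_B$ if $\varepsilon=-1$.
Such an edge $vz$ is bichromatic exactly when $\st(z)=\varepsilon\chi(v)$.
\item A {\it link} of sign $\varepsilon$ between blocks $B$ and $B'$ is a single edge $zz'$ with $z\in P_B$, where $z'\in Q_{B'}$ if $\varepsilon=1$ and $z'\in P_{B'}$ if $\varepsilon=-1$.
It is bichromatic exactly when $\st(z)\st(z')=\varepsilon$.
\end{itemize}
No block will have more than $\ell$ links, so we may and do choose all links to form a matching.

Write $\ell=a+m$ with $1\leq a<k$ and $m\geq 1$.
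Take a set $S$ of $a$ vertices and a family $\Sigma=\{\sigma^1,\dots,\sigma^N\}\subseteq\{-1,1\}^S$.
Take further disjoint sets $Y_0,\dots,Y_N$ of size $m$, each with a fixed ordering, and sets $L,R$ of size $\ell$.
Add all edges between $L$ and $S\cup Y_0$, and all edges between $R$ and $S\cup Y_N$.
For each $1\leq j\leq N$ we add a {\it segment}, made of new {\it left} and {\it right} blocks, subject to the following rules:
\begin{itemize}
\item[(A).] each $s\in S$ is joined to every block of the segment with sign $\sigma^j_s$;
\item[(B).] some left blocks are joined to all vertices of $Y_{j-1}$, and some right blocks are joined to all vertices of $Y_j$;
\item[(C).] links only connect blocks of the same segment, and every link between a left block and a right block has sign $-1$.
\end{itemize}
A link between a left block and a right block is called a {\it crossing}.
Let $F$ be the resulting graph, and let $F_j$ be the subgraph induced by $S\cup Y_{j-1}\cup Y_j$ and the blocks of the $j$-th segment.

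\medskip

{\noindent \bf Claim 1.}
Suppose that $F_j-Z$ is connected for every $j$ and every vertex set $Z$ with $|Z|<\ell$.
Suppose also that for every admissible $J$, some segment has fewer than $k-a$ of its crossings in $J$.
Then $F$ is an $(\ell,k)$-barrier.

\medskip

{\noindent \bf Proof of Claim 1.}
The graphs $F_j$ and $F_{j+1}$ share the $\ell$ vertices of $S\cup Y_j$, and each vertex of $L\cup R$ has $\ell$ neighbors in $F_1$ or $F_N$.
Hence $F$ is $\ell$-connected.
Every $L$--$R$ path that avoids $S$ uses a crossing of each segment.
Given $J$, take the segment provided by the hypothesis.
Then $S$, together with one end of each of its crossings in $J$, is a set of fewer than $k$ vertices that meets all $L$--$R$ paths in $J$. \QED

\bigskip

Whenever an admissible $J$ is given, we let $\chi$ be a proper coloring of $J$, extended arbitrarily to $V(F)$.
For a block $B$, let $B^-$ be the set of vertices of $V(B)\cap V(J)$ with state $-1$.
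We call the following {\it supports} of $B$:
\begin{itemize}
\item each vertex $v$ that is joined to $B$ with a sign $\varepsilon$ such that $\varepsilon\chi(v)=-1$;
\item each link at $B$, except the links of sign $1$ to blocks $B'$ with $B'^-=\emptyset$.
\end{itemize}

{\noindent \bf Claim 2.}
If a block $B$ has fewer than $k$ supports, then $B^-=\emptyset$.
If a crossing connects blocks $B$ and $B'$ with $B^-=B'^-=\emptyset$, then it is not an edge of $J$.

\medskip

{\noindent \bf Proof of Claim 2.}
All edges of $J$ are bichromatic.
So no edge of $J$ leads from $B^-$ to another vertex of $B$ outside $B^-$, and a vertex joined to $B$ can lie in $N_J(B^-)$ only if it is a support.
A link contributes at most one vertex to $N_J(B^-)$.
If the link has sign $1$, then that vertex has state $-1$, and so the link is a support.
Thus $|N_J(B^-)|$ is at most the number of supports, and the first assertion follows from admissibility.
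For the second, a crossing in $J$ has ends of opposite states, so one of its ends lies in $B^-\cup B'^-$. \QED

\bigskip

In checking connectivity we use that, when $|Z|<\ell$, every block keeps a vertex on each side after $Z$ is deleted.
In particular it stays connected, and it stays adjacent to every vertex outside $Z$ that was joined to it.
A link is {\it broken} if it has an end in $Z$.
Since the links form a matching, each vertex of $Z$ breaks at most one of them.

We now specify the segments for each of the two items.

\bigskip

{\noindent \bf Case I.} Let $k\geq 3$ and put $a=k-1$, $r=k-2$ and $m=2r+1$, so that $\ell=3k-4$.

\medskip

Let $\Sigma=\{-1,1\}^S$.
Let $T$ be the rooted tree in which all leaves have depth $m$ and every other node has $2r$ children, of which $r$ are labeled $1$ and $r$ are labeled $-1$.
For a node $u$ of depth $d$, let $\lambda_1(u),\dots,\lambda_d(u)$ be the labels along the path from the root to $u$.

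The $j$-th segment consists of $m$ left copies and $m$ right copies of $T$, with every node replaced by a block and every edge by a link of sign $1$.
For each $i$, the roots of the $i$-th left copy and the $i$-th right copy are connected by a crossing.
If $u$ is a leaf of a left copy, we join the $i$-th vertex of $Y_{j-1}$ to the block of $u$ with sign $\lambda_i(u)$, for each $1\leq i\leq m$.
We do the same for the right copies, using $Y_j$.

We first check that $F_j-Z$ is connected when $|Z|<\ell$.
If some $s\in S$ lies outside $Z$, then $s$ is adjacent to every block, and each surviving vertex of $S\cup Y_{j-1}\cup Y_j$ is adjacent to some block.
So we may assume that $S\subseteq Z$, and hence $|Z\setminus S|\leq 2r$.

At most $2r$ links are broken.
So among the $2r+1$ pairs of trees connected by a crossing, some pair contains no broken link.
This pair lies in one component $K$ of $F_j-Z$, and $K$ contains all of $(Y_{j-1}\cup Y_j)\setminus Z$.
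Both $Y_{j-1}$ and $Y_j$ have a vertex outside $Z$, so $K$ contains all leaf blocks.
From any other block there are $2r+1$ link-disjoint routes to leaf blocks.
Namely, there is one through each child, and one that goes up to the root, over the crossing and down the other tree.
One of these routes has no broken link.
Hence $K=F_j-Z$.

Now let $J$ be admissible, and choose $j$ such that $\sigma^j_s=\chi(s)$ for all $s\in S$.
Then no vertex of $S$ is a support of a block of the $j$-th segment.

\medskip

{\noindent \bf Claim 3.} Every root block $B$ of the $j$-th segment satisfies $B^-=\emptyset$.

\medskip

{\noindent \bf Proof of Claim 3.}
By symmetry it suffices to consider a left copy of $T$.
Let $y_1,\dots,y_m$ be the vertices of $Y_{j-1}$.
Call a node $u$ of depth $d$ {\it consistent} if $\lambda_i(u)=\chi(y_i)$ for all $i\leq d$.
The root is consistent, and each consistent node that is not a leaf has exactly $r$ consistent children.
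We show, working upwards from the leaves, that $B^-=\emptyset$ for the block $B$ of every consistent node.

If $u$ is a consistent leaf, then $\lambda_i(u)\chi(y_i)=1$ for all $i$.
Its only possible support is the link to its parent, so Claim~2 applies.
If $u$ is consistent and not a leaf, then by induction the links to its $r$ consistent children are not supports.
This leaves the links to its other $r$ children, and one more link, which leads to its parent or is a crossing.
As $r+1<k$, Claim~2 applies again. \QED

\bigskip

By Claims~2 and 3, no crossing of the $j$-th segment lies in $J$.
Since $k-a=1$, Claim~1 shows that $F$ is a $(3k-4,k)$-barrier.
This proves Item (I).

\bigskip

{\noindent \bf Case II.} Let $k$ be large and let $1\leq q\leq k/2$. Put
$$a=\lfloor k/2\rfloor,\quad t=\left\lceil \tfrac15\sqrt{kq}\right\rceil,\quad w=\left\lceil 16\sqrt{k}\right\rceil,\quad \ell=2k-4+t-w,\quad m=\ell-a.$$

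We have $1\leq m<\ell\leq 3k$ and $\ell\geq 2k+\frac15\sqrt{kq}-17\sqrt{k}$.
Let $\Sigma$ be given by Lemma~\ref{lem:cover}.
Since $a\geq k/3$ and inner products of sign vectors are integers, every $x\in\{-1,1\}^S$ satisfies $\langle\sigma^j,x\rangle\geq t$ for some $j$.

Let $M$ be a power of two with $4k\leq M<8k$.
Let $h_1,\dots,h_M\in\{-1,1\}^m$ be the rows of the matrix formed by $m$ columns of a Hadamard matrix of order $M$.
These columns are orthogonal, so every $y\in \{-1,1\}^m$ satisfies
\begin{equation}\label{equ:had}
\sum_{i=1}^M\langle h_i,y\rangle^2=Mm\leq 24k^2.
\end{equation}

The $j$-th segment has $M$ left blocks and $M$ right blocks.
The vertices of $Y_{j-1}$ are joined to the $i$-th left block with the signs $h_i$, and the vertices of $Y_j$ are joined to the $i$-th right block with the same signs.
These two blocks are connected by a crossing, and there are no other links.
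As $N\leq \frac k2\cdot 32^q$, we have
$$|V(F)|=2\ell+a+(N+1)m+4NM\ell\leq 100k^2N\leq 50k^3\cdot 32^q.$$

Let $|Z|<\ell$.
Since $M\geq \ell$, some crossing of the $j$-th segment is not broken.
Its two blocks lie in one component of $F_j-Z$, and this component contains every surviving vertex of $S\cup Y_{j-1}\cup Y_j$.
Each block is joined to $\ell$ vertices of that set, so it lies in the same component.
Thus $F_j-Z$ is connected.

Now let $J$ be admissible, and choose $j$ with $\langle\sigma^j,\chi|_S\rangle\geq t$.
Let $y$ and $y'$ be the restrictions of $\chi$ to $Y_{j-1}$ and $Y_j$.
Call an index $i$ {\it exceptional} if $\langle h_i,y\rangle<-w$ or $\langle h_i,y'\rangle<-w$.
By \eqref{equ:had}, the number of exceptional indices is at most $48k^2/w^2<k/5$.
If $i$ is not exceptional, then the $i$-th left block and the $i$-th right block each have at most
$$\frac{a-t}{2}+\frac{m+w}{2}+1=k-1$$
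supports, where the three terms count vertices of $S$, vertices of $Y_{j-1}$ or $Y_j$, and the crossing.
By Claim~2, the $i$-th crossing is not in $J$.
So fewer than $k/5<k-a$ crossings of the $j$-th segment lie in $J$, and Claim~1 shows that $F$ is an $(\ell,k)$-barrier.
This proves Item (II) and completes the proof of Theorem~\ref{Thm:barrier}. \QED

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, {\it The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{CHS} M. Christoph, Z. Hunter and B. Sudakov, Thinning and sprinkling: from robust sampling to almost Hamiltonicity, arXiv:2609.30165.

\bibitem{DF} M. Delcourt and A. Ferber, On a conjecture of Thomassen, {\it Electron. J. Combin.} {\bf 22} (2015), arXiv:1410.4902.

\bibitem{GHZ} G. Gutin, Y. Hao and Y. Zhou, An $O(k\log(n/k))$ bound on spanning bipartite connectivity, arXiv:2609.23262.

\bibitem{Haj} P. Hajnal, Partition of graphs with condition on the connectivity and minimum degree, {\it Combinatorica} {\bf 3} (1983), 95--99.

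\bibitem{KO} D. K\"uhn and D. Osthus, Partitions of graphs with high minimum degree or connectivity, {\it J. Combin. Theory Ser. B} {\bf 88} (2003), 29--43.

\bibitem{MW} J. Ma and H. Wu, Partitioning graphs with linear minimum degree, arXiv preprint, 2023.

\bibitem{S96} M. Stiebitz, Decomposing graphs under degree constraints, {\it J. Graph Theory} {\bf 23} (1996), 321--324.

\bibitem{T83} C. Thomassen, Graph decomposition with constraints on the connectivity and minimum degree, {\it J. Graph Theory} {\bf 7} (1983), 165--167.

\bibitem{T89} C. Thomassen, Configurations in graphs of large minimum degree, connectivity, or chromatic number, {\it Ann. New York Acad. Sci.} {\bf 555} (1989), 402--412.

\bibitem{Y} R. Yuster, Highly connected graphs have highly connected spanning bipartite subgraphs, {\it Electron. J. Combin.} {\bf 31} (2024).

\bibitem{ZYG} J. Zhou, J. Yan and Y. Gao, A linear bound for a connectivity partition in graphs, arXiv:2610.09365.

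\end{thebibliography}

\end{document}
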